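\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathcal{T}_{\E}}
\newcommand{\cm}{\mathbf{x}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cvh}{\operatorname{cvh}}
\newcommand{\ca}{\operatorname{Cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf RIGHT LIMITS IN THE SZEG\H{O} CLASS:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

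\begin{abstract}
Let $\E\subset\R$ be a Parreau--Widom set for which the direct Cauchy theorem holds. Christiansen proved that every Jacobi matrix in the Szeg\H{o} class for $\E$ is asymptotic to a unique element of the isospectral torus, and that the ratio of the corresponding orthonormal polynomials converges. We give a short proof. Two applications of Jensen's inequality show that right limits are reflectionless and, at the same time, determine the limit of the outer part of the polynomials. A Wronskian identity then determines the Blaschke part. Remling's theorem, sum rules and trial polynomials are not used.
\end{abstract}

\section{Introduction}

Let $J=\{a_n,b_n\}_{n=1}^\infty$ be a bounded Jacobi matrix with spectral measure $d\mu$ and orthonormal polynomials $P_n(x,d\mu)$. Write $J_n$ for the shifted matrix, whose $k$th parameters are $a_{k+n},b_{k+n}$. A two-sided matrix $K$ is a \emph{right limit} of $J$ if $J_n\to K$ entrywise along some sequence $n\to\infty$. Every sequence has a subsequence along which this happens, and Weyl's criterion gives $\sigma(K)\subset\sigma_{\rm ess}(J)$; see \cite[Chap.~7]{Si}.

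A two-sided matrix is \emph{reflectionless} on a compact set $\E\subset\R$ if all diagonal entries of its resolvent have purely imaginary boundary values a.e.\ on $\E$. Those which also have spectrum $\E$ form the \emph{isospectral torus} $\T$. Remling \cite{Re} showed that right limits are reflectionless on the absolutely continuous spectrum. In the Szeg\H{o} class $\Sz(\E)$ much more is true: the shifts follow a single orbit in $\T$. This is the main theorem of Christiansen \cite{Ch}. The terms in it are defined in Sections~\ref{s2} and~\ref{s3}.

\begin{theorem}\label{main}
Let $\E$ be a Parreau--Widom set for which the direct Cauchy theorem holds, and let $J\in\Sz(\E)$. There is exactly one $J'=\{a_n',b_n'\}_{n=-\infty}^\infty$ in $\T$ with
\begin{equation}\label{limit}
|a_n-a_n'|+|b_n-b_n'|\to0\quad\text{as }n\to\infty.
\end{equation}
Furthermore, $\prod_{k=1}^n(a_k/a_k')$ has a finite positive limit and $\sum_{k=1}^n(b_k-b_k')$ has a finite limit.
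\end{theorem}

Results of this kind go back to Widom \cite{Wi}. We know of two earlier proofs that allow infinitely many gaps. Peherstorfer and Yuditskii \cite{PY} treat homogeneous sets. They work with an extremal problem in character automorphic Hardy spaces, and approximate $d\mu$ by measures for which a scattering transform is bounded. The proof in \cite{Ch} extends the finite gap method of Christiansen, Simon and Zinchenko \cite{CSZ}. It relies on Remling's theorem, the Sodin--Yuditskii parametrization of $\T$ \cite{SY}, the sum rules and Szeg\H{o} theorem of \cite{Ch12}, and the convergence theorems of \cite{CSZ} for eigenvalues of stripped and glued matrices. The polynomials are then treated by a separate argument. More recently, Alpan and Zinchenko \cite{AZ} obtained upper and lower bounds for the leading coefficients by way of Chebyshev polynomials, but bounds alone do not give \eqref{limit}.

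We keep from \cite{CSZ,Ch} the idea of selecting $J'$ by the character $\chi(J)$ of the Jost function. Let $\chi_0$ be the character of the Blaschke product $B$ with zeros over $\infty$. We shall prove three facts.
\begin{itemize}
\item[(1)] For $K\in\T$, the half-line restriction $K^+$ lies in $\Sz(\E)$, so that $\chi(K):=\chi(K^+)$ is defined (Proposition~\ref{torus}).
\item[(2)] The map $K\mapsto\chi(K)$ is injective on $\T$ (Proposition~\ref{inj}).
\item[(3)] If $J\in\Sz(\E)$ and $J_n\to K$ along a sequence, then $K\in\T$ and $\chi_0^{-n}\chi(J)\to\chi(K)$ along that sequence (Theorem~\ref{jost}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
The characters form a compact metrizable group, so $\chi_0^n\to1$ along some sequence $n\to\infty$. Let $J'$ be a right limit of $J$ along a subsequence of it. By (3), $J'\in\T$ and $\chi(J')=\chi(J)$.

Now take any $J''\in\T$, and any sequence $n\to\infty$ along which $J_n\to K$ and $J_n''\to K''$. By (1), we may apply (3) to both $J$ and $(J'')^+$. This gives
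\[
\chi(K)/\chi(K'')=\chi(J)/\chi(J'')=\chi(J')/\chi(J'').
\]
By (2), $K=K''$ if and only if $J''=J'$. Every sequence has a subsequence of the kind considered, so $J'$ satisfies \eqref{limit} and no other element of $\T$ does.
\end{proof}

The argument behind (3) also gives the second main result of \cite{Ch}. Let $d\mu'$ be the spectral measure of $(J')^+$, and let $u(\,\cdot\,;d\mu)$ denote the Jost function.

\begin{theorem}\label{poly}
In the setting of Theorem \ref{main},
\begin{equation}\label{ratio}
\frac{P_n(\,\cdot\,,d\mu)}{P_n(\,\cdot\,,d\mu')}\longrightarrow\frac{u(\,\cdot\,;d\mu)}{u(\,\cdot\,;d\mu')}
\end{equation}
locally uniformly on $\overline\C\setminus\cvh(\E)$. The limit vanishes only at the eigenvalues of $J$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, concluded]
Near $\infty$, the left side of \eqref{ratio} equals
\[
\Bigl(\prod_{k=1}^n\frac{a_k'}{a_k}\Bigr)\Bigl(1-\frac1x\sum_{k=1}^n(b_k-b_k')+O(x^{-2})\Bigr).
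\]
These Taylor coefficients converge, and the limit of the first is not zero.
\end{proof}

Apart from standard facts about Jacobi matrices, Hardy spaces and potential theory, we quote one result. It is the factorization of a Stieltjes transform (Theorem~\ref{fact}), which both earlier proofs also use. Fact (1) is \cite[Prop.~2.1]{Ch}, and fact (2) is due to Sodin and Yuditskii \cite{SY}; we include their short proofs.

The simplification lies in (3), and chiefly in Proposition~\ref{outer}. Its tools are old. Semicontinuity of entropy is central in Killip--Simon \cite{KS}. The approximants \eqref{carmona} are of Bernstein--Szeg\H{o} type and go back to Carmona \cite{Ca}; their analogues on the circle appear in the proof of Rakhmanov's theorem by M\'at\'e, Nevai and Totik \cite{MNT}. Comparing the two half-line $m$-functions on the spectrum is the idea of Breimesser--Pearson \cite{BP} and Remling \cite{Re}. What appears to be new is that these tools give two opposite inequalities, which together force equality.

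\section{Parreau--Widom sets and the Szeg\H{o} class}\label{s2}

Let $\E=[\alpha,\beta]\setminus\bigcup_j(\alpha_j,\beta_j)$ be a regular compact set. Let $g$ be the Green's function of $\Omega=\overline\C\setminus\E$ with pole at $\infty$, extended continuously by $0$ on $\E$. It has one critical point $c_j$ in each gap and no others. We assume throughout that $\E$ is a \emph{Parreau--Widom set}, that is, $\sum_jg(c_j)<\infty$.

The equilibrium measure then has support $\E$ and is of the form $d\mu_\E=w(t)\,dt$, with $w>0$ a.e.\ on $\E$. Its Stieltjes transform
\[
W(x)=\int\frac{d\mu_\E(t)}{t-x}
\]
has the finite zeros $c_j$, and $W(t+i0)=i\pi w(t)$ a.e.\ on $\E$. For these facts and the properties of the covering map below, see \cite{SY,Ch12}. For a function $F$ on the upper half-plane $\C_+$, we abbreviate $F(t+i0)$ to $F(t)$.

\begin{definition}
A probability measure $d\mu=f(t)\,dt+d\mu_{\rm s}$, or its Jacobi matrix, belongs to the \emph{Szeg\H{o} class} $\Sz(\E)$ if its essential support is $\E$ and
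\[
\int_\E\log f\,d\mu_\E>-\infty,\qquad\sum_kg(x_k)<\infty,
\]
where $x_k$ are the mass points outside $\E$.
\end{definition}

Let $\cm:\DD\to\Omega$ be the universal covering map, with $\cm(0)=\infty$ and $\lim_{z\to0}z\cm(z)>0$, and let $\Gamma$ be its Fuchsian group. We identify functions on $\Omega$ with their lifts to $\DD$. The boundary values of $\cm$ carry $d\theta/2\pi$ to $d\mu_\E$. A function $F$ on $\DD$ has \emph{character} $\chi$ if $F\circ\gamma=\chi(\gamma)F$ with $|\chi(\gamma)|=1$ for all $\gamma\in\Gamma$. Characters carry the topology of pointwise convergence.

Let $B$ be the Blaschke product with zero set $\cm^{-1}(\infty)$ and $B'(0)>0$. For $y\in\R\setminus\E$, let $B_y$ be the one with zero set $\cm^{-1}(y)$ and $B_y(0)=e^{-g(y)}>0$. For $y\in\E$, put $B_y=1$. The usual estimate for Blaschke factors gives
\begin{equation}\label{Bbound}
|1-B_y(z)|\le\frac{1+|z|}{1-|z|}\,g(y),
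\end{equation}
and $y\mapsto B_y(z)$ is continuous on $\R$. Below, a \emph{$B$-product} means a product $\prod_kB_{y_k}$ with $\sum_k g(y_k)<\infty$.

For $\log h\in L^1(d\mu_\E)$, define the outer function
\[
O[h](z)=\exp\Bigl\{\int_0^{2\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\log h(\cm(e^{i\theta}))\,\frac{d\theta}{4\pi}\Bigr\},
\]
so that $|O[h]|^2=h$ on the boundary. The functions $B$, $O[h]$ and all $B$-products have characters. By Harnack's inequality, harmonic measures for $\Omega$ have bounded densities with respect to $d\mu_\E$, locally uniformly in the base point. Hence
\begin{equation}\label{Oconv}
\log h_n\to\log h\ \text{weakly in }L^1(d\mu_\E)\quad\Longrightarrow\quad O[h_n]\to O[h]\ \text{locally uniformly}.
\end{equation}

Here is the result we quote; see \cite[Thm.~D]{SY} and \cite[Sect.~3]{Ch12}.

\begin{theorem}[Sodin--Yuditskii]\label{fact}
Let $F(x)=\int d\nu(t)/(t-x)$, where $d\nu$ is a finite positive measure with essential support $\E$ whose mass points $x_k\notin\E$ satisfy $\sum_k g(x_k)<\infty$. Let $y_k$ be the zeros of $F$ in $\R\setminus\E$. Then $\sum_kg(y_k)<\infty$, $\log|F|\in L^1(d\mu_\E)$, and
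\[
F=-B\,\frac{\prod_kB_{y_k}}{\prod_kB_{x_k}}\,O\bigl[|F|^2\bigr].
\]
\end{theorem}

The boundary value of such an $F$ at almost every $e^{i\theta}$ is $F(\cm(e^{i\theta})\pm i0)$, with a sign that depends only on $\theta$. Since $\pi w=|W|$ and $\pi f\le|m|$, where $m$ is the Stieltjes transform of $d\mu$, the functions $\log w$ and $\log f$ lie in $L^1(d\mu_\E)$ when $d\mu\in\Sz(\E)$.

Linear factors have the factorization
\begin{equation}\label{linear}
B\cdot(\cm-y)=B_y\,O\bigl[(t-y)^2\bigr],\qquad y\in\R.
\end{equation}
Indeed, the left side is bounded, so the quotient of the two sides is inner. Its value at $0$ is $1$, because $(B\cm)(0)=\ca(\E)$ and $\int\log|t-y|\,d\mu_\E(t)=\log\ca(\E)+g(y)$.

\section{Jost functions and the direct Cauchy theorem}\label{s3}

\begin{definition}
The \emph{Jost function} of $d\mu\in\Sz(\E)$ is
\[
u=u(\,\cdot\,;d\mu)=O\bigl[1/(\pi f)\bigr]\prod_kB_{x_k}.
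\]
Its character is denoted by $\chi(J)$.
\end{definition}

Let $K=\{a_n,b_n\}_{n=-\infty}^\infty$ be a bounded two-sided matrix. Let $K^+$ and $K^-$ be its restrictions to the sites $n\ge1$ and $n\le-1$, and put $m^\pm(x)=\langle\delta_{\pm1},(K^\pm-x)^{-1}\delta_{\pm1}\rangle$. The functions
\begin{equation}\label{defs}
G(x)=\langle\delta_0,(K-x)^{-1}\delta_0\rangle,\qquad M^+=a_0^2m^+,\qquad M^-=x-b_0+a_{-1}^2m^-
\end{equation}
are Herglotz, that is, analytic on $\C_+$ with nonnegative imaginary part. They satisfy
\begin{equation}\label{sum}
-1/G=M^++M^-.
\end{equation}
It is standard \cite[Chap.~7]{Si} that $K$ is reflectionless on $\E$ if and only if $M^+=-\overline{M^-}$ a.e.\ on $\E$. In that case
\begin{equation}\label{refl}
G=i|G|,\qquad 2|G|=1/\im M^+\qquad\text{a.e.\ on }\E.
\end{equation}

\begin{proposition}\label{torus}
If $K\in\T$, then $K^+\in\Sz(\E)$. The Jost function of $K^+$ is $a_0\psi_K$, where
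\begin{equation}\label{psi}
\psi_K=O\bigl[2|G|\bigr]\prod_yB_y
\end{equation}
and $y$ runs over the poles of $M^+$ in $\R\setminus\E$. The function $\phi_K=-G/(B\psi_K)$ is a $B$-product times an outer function. All zeros of $\psi_K$ and $\phi_K$ lie over the gaps of $\E$.
\end{proposition}

\begin{proof}
By \eqref{sum}, the measure representing $M^+$ is dominated by the one representing $-1/G$. So $M^+$ is meromorphic on $\Omega$, and its poles are simple and are zeros of $G$. As $G$ increases on each gap, it has at most one zero there, and it has none in $\R\setminus[\alpha,\beta]$. The Blaschke condition therefore follows from $\sum_j g(c_j)<\infty$.

By \eqref{refl}, the spectral density of $K^+$ on $\E$ is $1/(2\pi a_0^2|G|)$. Theorem~\ref{fact}, applied to $G$, gives the Szeg\H{o} condition and the remaining claims.
\end{proof}

Put $c=\prod_jB_{c_j}$. The \emph{direct Cauchy theorem} is said to hold if
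\begin{equation}\label{DCT}
\int_0^{2\pi}\frac{\varphi(e^{i\theta})}{c(e^{i\theta})}\,\frac{d\theta}{2\pi}=\frac{\varphi(0)}{c(0)}
\end{equation}
for every $\varphi\in H^1(\DD)$ with the same character as $c$. This hypothesis enters only through the next result, whose proof is the reproducing kernel argument of \cite{SY}.

\begin{proposition}\label{inj}
If the direct Cauchy theorem holds, then each $K\in\T$ is determined by $\chi(K)$.
\end{proposition}

\begin{proof}
We first show that $\chi(K)$ determines $\psi_K$. Put $e=\psi_K\,O[1/(2\pi w)]$. On the circle,
\[
|e|^2=|G|/(\pi w)=G/W.
\]
Since $\int_\E\im G\,dt\le\pi$, we have $e\in H^2$. Let $F\in H^2$ have the same character as $e$, and set $\varphi=cFG/(eW)$. By Theorem~\ref{fact}, $W=-Bc\,O[|W|^2]$, so $\varphi$ is $F\phi_K$ times an outer function. Thus $\varphi$ is of Smirnov class. On the circle $\varphi/c=F\bar e$, so $\varphi\in H^1$. Also, $\varphi$ has the character of $c$, and $G/W=1$ at $\infty$. Hence \eqref{DCT} gives
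\[
\int_0^{2\pi}F\bar e\,\frac{d\theta}{2\pi}=\frac{F(0)}{e(0)}.
\]
So $e(0)e$ is the reproducing kernel at $0$ for the $H^2$ functions with this character. As $e(0)>0$, the character determines $e$, and therefore $\psi_K$.

Next consider the shift $K_1\in\T$, with function $M_1^+$. From $-1/m^+=x-b_1+M_1^+$ we see that the poles of $M_1^+$ are the finite zeros of $m^+$, and that $\im M_1^+=\im M^+/|a_0m^+|^2$ on $\E$. By \eqref{refl}, \eqref{psi} and Theorem~\ref{fact} for $m^+$,
\[
\psi_{K_1}=-a_0m^+\psi_K/B.
\]
In particular $\chi(K_1)=\chi_0^{-1}\chi(K)$. So $\chi(K)$ determines $\psi_{K_1}$ as well, and hence $a_0m^+$. Since $m^+\sim-1/x$ at $\infty$, it determines $a_0$ and $M^+$. Finally, $M^-$ is determined by its boundary values $-\overline{M^+}$ on $\E$, and the pair $M^\pm$ determines $K$.
\end{proof}

\section{Jost asymptotics for right limits}\label{s4}

The direct Cauchy theorem is not needed in this section. Fix $d\mu\in\Sz(\E)$, with Jacobi matrix $J$ and Jost function $u$. For $n\ge1$, put
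\[
p_n=P_{n-1}(\,\cdot\,,d\mu),\qquad q_n(x)=\int\frac{p_n(t)}{x-t}\,d\mu(t).
\]

\begin{theorem}\label{jost}
Suppose that $J_n\to K$ along a sequence $n\to\infty$. Then $K\in\T$, and along that sequence
\begin{equation}\label{jostlim}
B^{n-1}p_n\to u\,\phi_K,\qquad B^{-n}uq_n\to\psi_K
\end{equation}
locally uniformly on $\DD$. In particular, $\chi_0^{-n}\chi(J)\to\chi(K)$.
\end{theorem}

All limits in this section are taken along the given sequence. Since the asserted limits depend only on $J$ and $K$, we are free to pass to subsequences.

By \eqref{linear},
\begin{equation}\label{pfact}
B^{n-1}p_n=A_n\,O[p_n^2],\qquad A_n=\prod_{p_n(y)=0}B_y.
\end{equation}
We treat the two factors in turn.

\begin{proposition}\label{inner}
A subsequence of $A_n$ converges locally uniformly to a $B$-product.
\end{proposition}

\begin{proof}
Divide $\cvh(\supp d\mu)\setminus\E$ into cells, namely the points $x_k$ and the components of $\cvh(\supp d\mu)\setminus\supp d\mu$. As is classical, each cell $I$ contains at most one zero of $p_n$. Call it $y_{n,I}$, and put $y_{n,I}=\alpha$ if there is none. Then $A_n=\prod_IB_{y_{n,I}}$.

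The supremum of $g$ over a component is attained at an endpoint or at some $c_j$. Therefore
\[
\sum_I\sup_Ig\le\sum_jg(c_j)+3\sum_kg(x_k)<\infty.
\]
Choose a subsequence along which $y_{n,I}$ converges for every $I$, and apply \eqref{Bbound} and dominated convergence.
\end{proof}

For the outer factor we need a lemma. In it, and in the proposition that follows, weak convergence means weak convergence in $L^1(d\mu_\E)$.

\begin{lemma}\label{herg}
Let $F_n\to F$ pointwise on $\C_+$, where all the functions are Herglotz.
\begin{itemize}
\item[\rm(a)] If $F\not\equiv0$, then $\log|F_n|\to\log|F|$ weakly, and this sequence is uniformly integrable.
\item[\rm(b)] If $\log\im F_n\to\ell$ weakly, then $e^\ell\le\im F$ a.e.\ on $\E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Discarding finitely many terms, we may assume $F_n\not\equiv0$. The harmonic functions $\re(-iF_n)^{\pm1/2}$ dominate $|F_n|^{\pm1/2}/\sqrt2$ and are bounded at $i$. By Fatou's theorem, $v_n=\frac12\bigl|\log|F_n|\bigr|$ therefore satisfies $\int_\E e^{v_n}dt\le C$. Young's inequality $ab\le e^a+b\log^+b$, with $a=v_n$ and $b=\lambda w$, gives
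\[
\int_Sv_n\,d\mu_\E\le\frac C\lambda+\int_S\log^+(\lambda w)\,d\mu_\E\qquad(S\subset\E,\ \lambda>0).
\]
Since $\log w\in L^1(d\mu_\E)$, this proves uniform integrability.

The functions $\log F_n$ have imaginary part in $[0,\pi]$ and converge pointwise. After mapping $\C_+$ onto $\DD$, they are bounded in $H^2$ and so converge weakly there. Thus $\log|F_n|\to\log|F|$ weakly in $L^2(\E,dt)$. This settles test functions supported in $\{w\le\lambda\}$. By uniform integrability, the set $\{w>\lambda\}$ contributes uniformly little when $\lambda$ is large.

(b) Let $\nu_n$ and $\nu$ be the measures representing $F_n$ and $F$, and let $I$ be a compact interval with $\mu_\E(I)>0$. By Jensen's inequality,
\[
\frac1{\mu_\E(I)}\int_I\log\frac{\im F_n}{w}\,d\mu_\E\le\log\frac{\pi\nu_n(I)}{\mu_\E(I)}.
\]
Since $\nu_n\to\nu$ vaguely, $\limsup\nu_n(I)\le\nu(I)$. So the inequality persists with $e^\ell$ and $\nu$ in place of $\im F_n$ and $\nu_n$. Shrinking $I$ to a point and using Lebesgue's differentiation theorem, we get $e^\ell/w\le\im F/w$ a.e.\ on $\E$.
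\end{proof}

Let $G,M^\pm$ be the functions \eqref{defs} for $K$. At this stage, some off-diagonal entries of $K$ might vanish. Let $G_n,M_n^\pm$ be the same functions for $J_n$, whose left half is finite. They converge on $\C_+$ to $G,M^\pm$, and they are given by the familiar formulas
\begin{equation}\label{formulas}
G_n=\int\frac{p_n(t)^2\,d\mu(t)}{t-x}=-p_nq_n,\qquad
M_n^+=-\frac{a_nq_{n+1}}{q_n},\qquad M_n^-=\frac{a_np_{n+1}}{p_n}.
\end{equation}
In these terms, \eqref{sum} is the Wronskian identity
\begin{equation}\label{wr}
a_n(p_{n+1}q_n-p_nq_{n+1})=1.
\end{equation}

\begin{proposition}\label{outer}
We have $K\in\T$, and $\log(\pi fp_n^2)\to\log(|G|/2)$ weakly.
\end{proposition}

\begin{proof}
Put $h_n=\pi fp_n^2=\im G_n$ on $\E$. We begin with two identities. Since $M_n^-$ is real on $\R$, taking imaginary parts in \eqref{sum} gives
\begin{equation}\label{first}
\im M_n^+=h_n\,|M_n^++M_n^-|^2\quad\text{a.e.\ on }\E.
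\end{equation}

For $s\in\C_+$, take the upper left $n\times n$ block of $J$ and replace $b_n$ by $b_n-s$. Let $R(x)$ be the resolvent of this matrix, and put $m_{n,s}=R_{11}$. This is a Herglotz function. The modified blocks converge strongly to $J$, so $m_{n,s}\to m$ on $\C_+$. For real $t$, the resolvent identity gives $\im R_{11}=\im s\,|R_{1n}|^2$. Applying the modified block to the vector $(p_1,\dots,p_n)$ gives $R_{1n}=-1/(a_np_{n+1}+sp_n)$. Hence
\begin{equation}\label{carmona}
\im m_{n,s}=\frac{\im s}{|a_np_{n+1}+sp_n|^2}=\frac{\pi f\,\im s}{h_n\,|s+M_n^-|^2}\quad\text{a.e.\ on }\E.
\end{equation}

Taking $s=i$ in \eqref{carmona}, we find that
\[
\log(\pi f)-\log|m_{n,i}|-2\log|i+M_n^-|\le\log h_n\le\log|G_n|.
\]
By Lemma~\ref{herg}(a), $\log h_n$ is uniformly integrable. By the Dunford--Pettis theorem, we may assume that $\log h_n\to\log h$ weakly, where $0<h<\infty$ a.e.

Now take logarithms in \eqref{first} and \eqref{carmona}. The right sides converge weakly by Lemma~\ref{herg}(a), so Lemma~\ref{herg}(b) applies to $M_n^+$ and to $m_{n,s}$. Since $\im m=\pi f$, it gives
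\begin{equation}\label{two}
h\,|M^++M^-|^2\le\im M^+,\qquad\im s\le h\,|s+M^-|^2\qquad\text{a.e.\ on }\E.
\end{equation}
Using a countable dense set of $s$ and continuity, we see that for a.e.\ $t\in\E$ the second inequality holds for all $s\in\C_+$ at once. At such a point choose $s=-\re M^-+i/(4h)$. The inequality then becomes $\im M^-\ge1/(4h)$. Combining this with the first inequality in \eqref{two},
\[
\bigl|M^++\overline{M^-}\bigr|^2=|M^++M^-|^2-4\im M^+\im M^-\le\Bigl(\frac1h-4\im M^-\Bigr)\im M^+\le0.
\]
So equality holds throughout. Thus $M^+=-\overline{M^-}$ and $\im M^+=\im M^->0$, and hence $h=1/(4\im M^-)=|G|/2$ a.e.\ on $\E$.

As $\im M^+>0$, the entry $a_0$ of $K$ is positive. The same argument applies to every shift of $K$. So all off-diagonal entries of $K$ are positive, and $K$ is reflectionless on $\E$. Finally, $\sigma(K)\subset\sigma_{\rm ess}(J)=\E$, and the reverse inclusion holds because $\im G>0$ a.e.\ on $\E=\supp d\mu_\E$.
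\end{proof}

\begin{proof}[Proof of Theorem \ref{jost}]
Put $\Phi_n=B^{n-1}p_n/u$ and $\Psi_n=B^{-n}uq_n$. By \eqref{pfact}, \eqref{Oconv} and the two propositions, we may assume that $u\Phi_n$ converges locally uniformly to a $B$-product times $O[|G|/(2\pi f)]$. Since $|p_n(x_k)|\le\mu(\{x_k\})^{-1/2}$ and $|B|<1$, this limit vanishes at all the zeros of $u$, which are simple. It therefore has the form $u\Phi$, where $\Phi$ is a $B$-product times $O[|G|/2]$.

Each $\Psi_n$ is analytic on $\DD$, because $q_n=O(x^{-n})$ at $\infty$ and $u$ cancels the poles of $q_n$. By \eqref{formulas}, $\Psi_n=-G_n/(B\Phi_n)$. Since $|G_n|\le1/\operatorname{dist}(x,\supp d\mu)$, we have $G_n\to G$ locally uniformly off $\supp d\mu$. Hence
\[
\Psi_n\to\Psi:=-G/(B\Phi)
\]
locally uniformly off the discrete set of zeros of $Bu\Phi$. By the maximum principle, the convergence is locally uniform on all of $\DD$. So $\Psi$ is analytic, and Theorem~\ref{fact} for $G$ shows that it is a $B$-product times $O[2|G|]$.

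It remains to locate the zeros of $\Psi$. The same reasoning applies to the indices $n+1$, and along a further subsequence it gives analytic limits $\widetilde\Phi$ and $\widetilde\Psi$ of $\Phi_{n+1}$ and $\Psi_{n+1}$. Passing to the limit in \eqref{wr} and in the formula for $M_n^+$, we obtain
\[
a_0\bigl(\widetilde\Phi\Psi-B^2\Phi\widetilde\Psi\bigr)=1,\qquad
M^+/B=-a_0\widetilde\Psi/\Psi,
\]
where $a_0$ is the entry of $K$. By the first identity, $\Psi$ and $\widetilde\Psi$ have no common zero. By the second, the zeros of $\Psi$ are then exactly the poles of $M^+/B$, with multiplicity. These are the poles of $M^+$, since $M^+(\infty)=0$. Thus $\Psi=\psi_K$ and $\Phi=\phi_K$, which proves \eqref{jostlim}.

The character of $\Psi_n$ is $\chi_0^{-n}\chi(J)$, and $\psi_K(0)\ne0$. Hence these characters converge to $\chi(K)$.
\end{proof}

We remark that the proof of $M^+=-\overline{M^-}$ used only that $d\mu_\E=w\,dt$ is finite and compactly supported, with $\log w,\log f\in L^1(d\mu_\E)$. For an arbitrary bounded $J$, one may replace $d\mu_\E$ by Lebesgue measure on $\{\delta<f<1/\delta\}$ and let $\delta\to0$. The same lines then prove Remling's theorem.

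\section{Polynomial asymptotics}\label{s5}

\begin{proof}[Proof of Theorem \ref{poly}]
Write $u'=u(\,\cdot\,;d\mu')$. Since $\chi(J')=\chi(J)$, the quotient $u/u'$ is a single-valued function on $\Omega$.

Any sequence of indices has a subsequence along which $J_n\to K$ for some $K$. By \eqref{limit}, also $J_n'\to K$ along it. Theorem~\ref{jost}, applied to $d\mu$ and to $d\mu'$, gives
\[
B^{n-1}P_{n-1}(\,\cdot\,,d\mu)\to u\,\phi_K,\qquad B^{n-1}P_{n-1}(\,\cdot\,,d\mu')\to u'\phi_K
\]
locally uniformly on $\DD$. By Proposition~\ref{torus}, $u'\phi_K$ has no zeros over $\overline\C\setminus[\alpha,\beta]$. So we may divide there, and $\phi_K$ cancels. The limit $u/u'$ does not depend on the subsequence, which proves \eqref{ratio}. Its zeros are those of $u$, and these lie over the eigenvalues $x_k$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AZ} G. Alpan and M. Zinchenko, \emph{A four-way Szeg\H{o} theorem for $L^p$ extremal polynomials on subsets of $\R$}, arXiv:2608.17321.

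\bibitem{BP} S. V. Breimesser and D. B. Pearson, \emph{Asymptotic value distribution for solutions of the Schr\"odinger equation}, Math. Phys. Anal. Geom. \textbf{3} (2000), 385--403.

\bibitem{Ca} R. Carmona, \emph{One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types}, J. Funct. Anal. \textbf{51} (1983), 229--258.

\bibitem{Ch12} J. S. Christiansen, \emph{Szeg\H{o}'s theorem on Parreau--Widom sets}, Adv. Math. \textbf{229} (2012), 1180--1204.

\bibitem{Ch} J. S. Christiansen, \emph{Dynamics in the Szeg\H{o} class and polynomial asymptotics}, arXiv:1602.04033.

\bibitem{CSZ} J. S. Christiansen, B. Simon and M. Zinchenko, \emph{Finite gap Jacobi matrices, II. The Szeg\H{o} class}, Constr. Approx. \textbf{33} (2011), 365--403.

\bibitem{KS} R. Killip and B. Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

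\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik, \emph{Asymptotics for the ratio of leading coefficients of orthonormal polynomials on the unit circle}, Constr. Approx. \textbf{1} (1985), 63--69.

\bibitem{PY} F. Peherstorfer and P. Yuditskii, \emph{Asymptotic behavior of polynomials orthonormal on a homogeneous set}, J. Anal. Math. \textbf{89} (2003), 113--154; addendum, arXiv:math/0611856.

\bibitem{Re} C. Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. \textbf{174} (2011), 125--171.

\bibitem{Si} B. Simon, \emph{Szeg\H{o}'s Theorem and Its Descendants}, Princeton University Press, 2011.

\bibitem{SY} M. Sodin and P. Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. \textbf{7} (1997), 387--435.

\bibitem{Wi} H. Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

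\end{thebibliography}

\end{document}
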